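# SHARP SUPERHARMONIC CONDITIONS FOR MINIMAX PREDICTIVE DENSITIES UNDER α-DIVERGENCE LOSS

Claude

*Autonomous unpublished manuscript*

A normal vector $X|\mu\sim N_p(\mu,v_xI)$ is observed, and the density of an independent $Y|\mu\sim N_p(\mu,v_yI)$ is to be estimated. George, Liang and Xu proved that a Bayes predictive density is minimax under Kullback–Leibler loss when the square root of its marginal is superharmonic over an interval of variances. We determine exactly which α-divergence losses obey such a theorem. It holds for $|\alpha|\ge1$, and for $|\alpha|>1$ a shorter interval, or even a single variance, is enough. It fails for every $|\alpha|<1$, every $p\ge3$ and every ratio $v_x/v_y$. For each $\alpha\neq1$ we find the largest power of a superharmonic function that always gives a minimax rule. For the harmonic prior and $|\alpha|<1$ we enlarge the known range of variance ratios giving minimaxity, and show that some restriction is in general necessary. Proper Bayes minimax rules are obtained when $p\ge5$.

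**1. Introduction.** Suppose that, given $\mu$, the vectors $X\sim N_p(\mu,v_xI)$ and $Y\sim N_p(\mu,v_yI)$ are independent, with $v_x$ and $v_y$ known. A predictive density $\hat p(y|x)$ estimates the density $p(y|\mu)$ of $Y$ from the observation $X=x$. We assess it by the α-divergence loss

$$L_\beta(\mu,\hat p(\cdot|x))=\frac1{\beta(1-\beta)}\Big\{1-\int p(y|\mu)^\beta\,\hat p(y|x)^{1-\beta}\,dy\Big\},\qquad \beta=\frac{1-\alpha}2,\tag{1}$$

and by the risk $R_\beta(\mu,\hat p)=E_\mu L_\beta(\mu,\hat p(\cdot|X))$. The limit $\beta=1$ is Kullback–Leibler (KL) loss, and the limit $\beta=0$ is reverse KL loss. Up to constant factors, $\beta=1/2$, $2$ and $-1$ give squared Hellinger distance and the chi-square divergences of Pearson and Neyman.

The uniform prior yields the constant risk rule

$$\hat p_{\mathrm U}(\cdot|x)=N_p(x,(v_y+\beta v_x)I).\tag{2}$$

We always assume $v_y+\beta v_x>0$, which is automatic for $\beta\ge0$. For a nonzero prior measure $\pi$, let $\hat p_\pi$ be the (formal) Bayes rule under (1). Let $\phi_s$ be the $N_p(0,sI)$ density, and put

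$$m_\pi(z;s)=\int\phi_s(z-\mu)\,\pi(d\mu),\qquad v=\frac{v_xv_y}{v_y+\beta v_x}.$$

Two members of the family (1) have a general theory. For $\beta=0$ the problem reduces to estimating $\mu$ under quadratic loss, and Stein [13] showed that $\hat p_\pi$ is minimax if $\sqrt{m_\pi(\cdot;v_x)}$ is superharmonic. For $\beta=1$, Komaki [7] and Liang [10] found particular priors that improve on $\hat p_{\mathrm U}$. George, Liang and Xu [5] then proved minimaxity whenever

$$\sqrt{m_\pi(\cdot;s)}\ \text{ is superharmonic for every } s \text{ between } v \text{ and } v_x.\tag{3}$$

In particular, every superharmonic prior gives a minimax rule. An analogue for Gamma models under KL loss has recently been obtained by Li and Komaki [9].

Much less is known for other values of $\beta$. For $0<\beta<1$, Ghosh, Mergel and Datta [6] improved on $\hat p_{\mathrm U}$ by normal densities centered at shrinkage estimators; see also [11]. The work closest to ours is that of Maruyama, Matsuda and Ohnishi [12], who asked for a counterpart of (3) when $0<\beta<1$. They derived a sufficient condition and verified it for the harmonic prior $\pi_{\mathrm H}(\mu)=\|\mu\|^{-(p-2)}$ when $1/\beta$ is an integer and

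$$\frac{v_x}{v_y}\le\frac{p+2}{2p(1-\beta)}.\tag{4}$$

For other $\beta$ their range is smaller than (4), and it shrinks to zero as $\beta\uparrow1$. In every case it is contained in $\beta v_x/v_y\le5/6$.

The main result of this paper is that, for $p\ge3$ and any fixed $v_x,v_y$, *condition (3) guarantees minimaxity if and only if $\beta\notin(0,1)$.* The theorems of [13] and [5] are thus the endpoints of two half-lines of losses. Inside those half-lines less than (3) is needed, while between them even a bounded superharmonic prior can fail. For $0<\beta<1$ the correct replacement for superharmonicity of $\pi$ is superharmonicity of $\pi^{1/\beta}$, and this exponent cannot be improved.

We also show that the harmonic prior gives a minimax rule for $\beta v_x/v_y\le1$, and for ratios that are exponentially large in $1/(1-\beta)$. It does so for all ratios when $1-\beta$ is below a threshold asymptotic to $2/p$, but not when $1-\beta>2/p$.

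**2. General conditions for minimaxity.** The case $\beta=0$ being Stein's, we take $\beta\ne0$ from now on. We use three lemmas. The first expresses the risk through the marginal, the second gives regularity, and the third is a comparison principle.

Assume throughout that $m=m_\pi(\cdot;v)$ is finite everywhere. With $Z\sim N_p(0,I)$, write $P_tf(x)=Ef(x+\sqrt tZ)$ and

$$q=1/\beta,\qquad \kappa=\beta v_x/v_y,\qquad \tau=\beta\kappa v,\qquad u=\log m,\qquad M_t=(P_tm^q)^{1/q}.$$

Then $\tau>0$ and $q\tau=\kappa v=v_x-v$. Let $g_\epsilon(s)=(e^{\epsilon s}-1)/\epsilon$, with $g_0(s)=s$. As in [5], $\nabla^2$ is the Laplacian, and we write $D^2$ for the Hessian. Finally, let

$$Sf=\nabla^2f+\tfrac12\|\nabla f\|^2=2e^{-f/2}\nabla^2e^{f/2},$$

so that $Su\le0$ says that $\sqrt m$ is superharmonic.

For $\beta=1$ the first lemma is Lemma 2 of [5]. For $0<\beta<1$ it is in [12], building on the form of the Bayes rule in [2].

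LEMMA 1. *Suppose $|u(z)|\le C(1+\|z\|)$. With $w=x+\kappa(y-x)/(1+\kappa)$,*

$$\hat p_\pi(y|x)=\{m(w)/M_\tau(x)\}^q\,\hat p_{\mathrm U}(y|x).\tag{5}$$

*Moreover, with $\gamma=(1+\kappa)^{(\beta-1)p/2}$,*

$$R_\beta(\mu,\hat p_{\mathrm U})-R_\beta(\mu,\hat p_\pi)=\gamma q^2P_v\Theta(\mu),\qquad \Theta(w)=E\,g_{q-1}\big(u(w)-\log M_\tau(w+\sqrt\tau Z)\big).\tag{6}$$

PROOF. The growth bound makes $m_\pi(x;v_x)$ and all the integrals below finite. Completing the square gives

$$p(x|\mu)\,p(y|\mu)^\beta=\gamma\,\phi_v(w-\mu)\,\hat p_{\mathrm U}(y|x)^\beta.\tag{7}$$

Under $\hat p_{\mathrm U}(\cdot|x)$ we have $w\sim N_p(x,\tau I)$, so the right side of (5) is a probability density $p_*$. By (7), the posterior mean of $p(y|\mu)^\beta$ is $C(x)p_*(y|x)^\beta$ for some $C(x)>0$. The posterior expected loss of $\hat p$ is therefore a constant plus $C(x)$ times the divergence from $p_*$ to $\hat p$. This proves (5).

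For $\beta\ne1$, multiply (7) by $\hat p_\pi^{1-\beta}$ and integrate in the variables $(w,y-x)$, whose Jacobian is one. With $W\sim N_p(\mu,vI)$ independent of $Z$, this gives

$$E_\mu\int p(y|\mu)^\beta\hat p_\pi(y|X)^{1-\beta}dy=\gamma E\{m(W)/M_\tau(W+\sqrt\tau Z)\}^{q-1}.$$

Since $1/\{\beta(1-\beta)\}=q^2/(q-1)$, (6) follows. For $\beta=1$, apply the same change of variables to $E_\mu\log(\hat p_\pi/\hat p_{\mathrm U})$. □

The following consequence is known for $0<\beta\le1$ [5, 6, 12].

COROLLARY 1. *The rule $\hat p_{\mathrm U}$ is minimax under $R_\beta$.*

PROOF. Its risk is $(1-\gamma)/\{\beta(1-\beta)\}$, or $(p/2)\log(1+\kappa)$ if $\beta=1$. This is free of $\mu$ and continuous in $v_x$. Under the prior $N_p(0,sI)$ the posterior is normal with covariance $\tilde vI$, where $\tilde v\uparrow v_x$ as $s\to\infty$. Up to translation, this is the posterior from the uniform prior with $\tilde v$ in place of $v_x$. The Bayes risk is therefore the same expression evaluated at $\tilde v$, and it tends to the risk of $\hat p_{\mathrm U}$. □

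LEMMA 2. *Always $D^2u\ge-I/v$. If $Su\le0$, then $\nabla u$ and $D^2u$ are bounded. In that case $U_t=\log M_t$ has at most linear growth, uniformly in $0\le t\le\tau$, and for $t>0$,*

$$2\partial_tU_t=\nabla^2U_t+q\|\nabla U_t\|^2,\tag{8}$$

$$SU_t(x)=E_*(Su)+(q-\tfrac12)\operatorname{Var}_*(\nabla u).\tag{9}$$

*Here $*$ refers to the density proportional to $m(w)^q\phi_t(w-x)$, and $\operatorname{Var}_*$ is the trace of the covariance matrix.*

PROOF. The matrix $v^2D^2u+vI$ is a posterior covariance, which gives the first claim. If $Su\le0$, then $\frac12\|\nabla u\|^2\le-\nabla^2u\le p/v$. The eigenvalues of $D^2u$ then have a nonpositive sum, so they lie in $[-1/v,(p-1)/v]$.

Thus $u$ is Lipschitz, $U_t-u$ is bounded, and we may differentiate $e^{qU_t(x)}=Ee^{qu(x+\sqrt tZ)}$ under the expectation. The heat equation gives (8). Differentiating in $x$ gives $\nabla U_t=E_*\nabla u$ and $\nabla^2U_t=E_*\nabla^2u+q\operatorname{Var}_*(\nabla u)$, from which (9) follows. □

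The sufficient condition of [12] is that $\sqrt{M_t}$ be superharmonic for $0\le t\le\tau$. Our next lemma allows $\log M_t$ to be replaced by a more tractable supersolution of (8).

LEMMA 3. *Let $U_t(x)$ be continuous on $[0,\tau]\times R^p$ and smooth for $0<t<\tau$, with $U_0=u$ and $|U_t(x)|\le C(1+\|x\|)$. Suppose that*

$$2\partial_tU\ge\nabla^2U+q\|\nabla U\|^2,\tag{10}$$

$$2\partial_tU\le-\nabla^2U+(q-1)\|\nabla U\|^2.\tag{11}$$

*Then $\hat p_\pi$ is minimax. If (11) is strict at some point, then $R_\beta(\mu,\hat p_\pi)<R_\beta(\mu,\hat p_{\mathrm U})$ for every $\mu$.*

PROOF. Let $B_t$ be standard Brownian motion. By Itô's formula and (10), the process $g_q(U_{\tau-t}(x+B_t))$ has nonpositive drift. By (11), the process

$$N_t=g_{q-1}\big(u(w)-U_t(w+B_t)\big)$$

has nonnegative drift, equal to $e^{(q-1)(u(w)-U)}/2$ times the slack in (11). Both processes are dominated by a multiple of $\exp(C'\sup_{t\le\tau}\|B_t\|)$, which is integrable. Localization and dominated convergence show that the first is a supermartingale and that $EN_\tau$ is the expected integral of the drift of $N$.

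The first fact gives $g_q(\log M_\tau(x))=Eg_q(u(x+B_\tau))\le g_q(U_\tau(x))$. Every $g_\epsilon$ is increasing, so $\log M_\tau\le U_\tau$ and $\Theta(w)\ge EN_\tau\ge0$. If (11) is strict somewhere, it is strict on an open set, and then $EN_\tau>0$ for every $w$. Now apply (6) and Corollary 1. □

THEOREM 1. *The rule $\hat p_\pi$ is minimax under $R_\beta$ in each of the following cases.*

(i) *$1\le\beta\le2$, and $\sqrt{m_\pi(\cdot;s)}$ is superharmonic for $v\le s\le v+(2-\beta)(v_x-v)$.*

(ii) *$\beta\ge2$ or $\beta<0$, and $\sqrt{m_\pi(\cdot;v)}$ is superharmonic.*

(iii) *$0<\beta\le2$, and $m_\pi(\cdot;v)^{1/\beta}$ is superharmonic.*

(iv) *$0<\beta\le2$, and at every point $A=D^2u$ satisfies $\kappa vA<I$ and*

$$Su+(1-\beta/2)\,\kappa v\operatorname{tr}\{A^2(I-\kappa vA)^{-1}\}\le0.\tag{12}$$

*In each case $\hat p_\pi$ has strictly smaller risk than $\hat p_{\mathrm U}$ at every $\mu$, unless $\pi$ is uniform.*

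PROOF. Each hypothesis implies $Su\le0$, so Lemma 2 applies.

For (i), let $\sigma=2q-1\in[0,1]$ and $U_t=\log m_\pi(\cdot;v+\sigma t)=\log P_{\sigma t}m$. This has linear growth because $u$ is Lipschitz. Since $\sigma\tau=(2-\beta)(v_x-v)$, the hypothesis says that $SU_t\le0$ on $[0,\tau]$. The heat equation gives $2\partial_tU=\sigma(\nabla^2U+\|\nabla U\|^2)$. Substituting, the slacks in (10) and (11) are $-(1-\sigma)SU$ and $-(1+\sigma)SU$, so Lemma 3 applies.

In the other cases take $U_t=\log M_t$. By (8), (10) is an equality and the slack in (11) is $-2SU$. It therefore suffices to show that (9) is nonpositive. In case (ii) this is immediate, because $q\le1/2$. In case (iii), $\operatorname{Var}_*(\nabla u)\le E_*\|\nabla u\|^2$ gives

$$SU_t\le E_*(\nabla^2u+q\|\nabla u\|^2)=q^{-1}E_*(m^{-q}\nabla^2m^q)\le0.$$

For (iv) we use the Brascamp–Lieb inequality [1, Theorem 4.1]: under a density $e^{-V}$ with $D^2V>0$, a $C^1$ function $f$ of finite variance satisfies $\operatorname{Var}f\le E\{\nabla f'(D^2V)^{-1}\nabla f\}$. The density $*$ has $D^2V=(I-qtA)/t$, which is positive definite since $0<qt\le\kappa v$. Applying the inequality to each coordinate of $\nabla u$ gives

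$$(q-\tfrac12)\operatorname{Var}_*(\nabla u)\le(1-\beta/2)\,E_*\operatorname{tr}\{qtA^2(I-qtA)^{-1}\}.$$

The right side, with the density $*$ held fixed, only increases when $qt$ is replaced by $\kappa v$. Hence (12) makes (9) nonpositive.

Finally, if (11) is nowhere strict, then $SU_t\equiv0$ in all four cases. The positive harmonic function $e^{U_t/2}$ is then constant. Letting $t\downarrow0$ shows that $m$ is constant, and $\pi$ is uniform by uniqueness of Laplace transforms. □

At $\beta=1$, part (i) is Theorem 1 of [5], without the additional condition imposed there for domination. Part (iii) for $0<\beta<1$ was noted in [12]. Part (iv) involves only one variance and reduces to Stein's condition as $\beta\downarrow0$.

We next give a condition on the prior itself. Superharmonicity is meant in the usual sense of potential theory.

COROLLARY 2. *Let $a_\beta=\beta$ for $0<\beta<1$, and $a_\beta=1$ otherwise. If $h>0$ is superharmonic and $\pi=h^a$ with $0<a\le a_\beta$, then $\hat p_\pi$ is minimax for all $v_x,v_y$. It dominates $\hat p_{\mathrm U}$ unless $h$ is constant.*

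PROOF. Since $a\le1$, $\pi$ is superharmonic, so all its marginals are finite and superharmonic. For $\beta\notin(0,1)$, apply (i) or (ii) of Theorem 1.

For $0<\beta<1$, the function $f=h^{a/\beta}$ is superharmonic, and $m(x)^{1/\beta}=\|f(x+\sqrt vZ)\|_\beta$, where $\|F\|_\beta=(EF^\beta)^{1/\beta}$. This functional is increasing and, by the reverse Minkowski inequality, concave. So for $\xi$ uniform on a sphere about the origin,

$$E_\xi\,m(x+\xi)^{1/\beta}\le\|E_\xi f(x+\xi+\sqrt vZ)\|_\beta\le m(x)^{1/\beta}.$$

Thus Theorem 1(iii) applies. □

The next theorem shows that $a_\beta$ is optimal and that (3) is insufficient for every $0<\beta<1$.

THEOREM 2. *Let $p\ge3$. In each of the following cases there is a continuous superharmonic function $h$, with $1/2\le h\le3/2$, such that the Bayes rule under $\pi=h^a$ is not minimax:*

(i) *$0<\beta<1$, $a=1$, and $v_x,v_y$ are arbitrary;*

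(ii) *$0<\beta<1$, $a>\beta$, and $v_x/v_y$ is sufficiently large;*

(iii) *$a>1$, and $\beta,v_x,v_y$ are arbitrary.*

PROOF. Fix $k\ge1$. Let $Q(x)=\operatorname{Re}(x_1+ix_2)^k$, a harmonic polynomial, and let $\eta=(p-2)/(p-2+2k)$. Define

$$h_R(x)=\begin{cases}1+\eta Q(x/R),&\|x\|\le R,\\ (R/\|x\|)^{p-2}\{1+\eta Q(Rx/\|x\|^2)\},&\|x\|>R.\end{cases}$$

This function is continuous, takes values in $[0,2]$, and is harmonic off the sphere $\|x\|=R$. Across the sphere its outward radial derivative jumps by $-(p-2)\{1+Q(x/R)\}/R\le0$. Hence it is superharmonic. Put $h=(1+h_R)/2$ and $f=h-1$. On the ball, $f=\varepsilon Q$ with $\varepsilon=\eta R^{-k}/2$.

Let $R\to\infty$. For fixed $s$ and $j$, the Gaussian tail bound makes $P_s|f-\varepsilon Q|^j(0)$ smaller than every power of $\varepsilon$. In particular $P_s|f|^3(0)=O(\varepsilon^3)$. Write $F\simeq G$ if $P_s|F-G|(0)=O(\varepsilon^3)$ for each $s$.

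The functions $f$, $u$ and $\log M_\tau$ are bounded uniformly in $R$. So all the third-order Taylor remainders below are controlled, through Jensen's inequality, by Gaussian averages of $|f|^3$. Using $P_sQ=Q$, we find

$$u\simeq a\varepsilon Q+\tfrac12\varepsilon^2\{a(a-1)P_vQ^2-a^2Q^2\},$$

$$\log M_\tau\simeq P_\tau u+\tfrac12qa^2\varepsilon^2(P_\tau Q^2-Q^2).$$

Let $W\sim N_p(0,vI)$ and $Y_0=u(W)-\log M_\tau(W+\sqrt\tau Z)$. Then

$$P_v\Theta(0)=EY_0+\tfrac12(q-1)EY_0^2+O(\varepsilon^3).$$

By homogeneity, $P_sQ^2(0)=c_ks^k$ with $c_k>0$. Since $Q$ is harmonic,

$$EY_0^2=a^2\varepsilon^2c_k\{(v+\tau)^k-v^k\}+O(\varepsilon^3).$$

Collecting terms gives $P_v\Theta(0)=\frac12ac_k\varepsilon^2\Gamma_k+O(\varepsilon^3)$, where

$$\Gamma_k=\{(1-a)2^k+aq\}\{(v+\tau)^k-v^k\}-a(q-1)\{(v+2\tau)^k-(v+\tau)^k\}.$$

By (6), it suffices to find $k$ with $\Gamma_k<0$ and then take $R$ large.

As $k\to\infty$, the dominant term is $-(q-1)(v+2\tau)^k$ in case (i) and $(1-a)(2v+2\tau)^k$ in case (iii). Both are negative. In case (ii), $v/\tau=v_y/(\beta^2v_x)$, and as this tends to zero,

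$$\Gamma_k/\tau^k\to(1-aq)2^k+a(2q-1).$$

The limit is negative for large $k$ because $aq>1$. □

The prior in case (i) is superharmonic and so satisfies (3). Together with Theorem 1, this proves the equivalence stated in Section 1. Case (iii) also bears on KL loss. Superharmonicity of $\sqrt\pi$, which gives asymptotic improvement [8], does not ensure minimaxity at any fixed $v_x,v_y$.

**3. Examples.** We now apply the results of Section 2 to the harmonic prior and to a family of proper priors.

EXAMPLE 1. Let $p\ge3$ and let $\hat p_{\mathrm H}$ be the Bayes rule under $\pi_{\mathrm H}$. By Corollary 2, $\hat p_{\mathrm H}$ is minimax for $\beta\notin(0,1)$. In the remaining range the answer depends on $\kappa=\beta v_x/v_y$.

THEOREM 3. *Let $0<\beta<1$ and $b=(1-\beta)p/2$.*

(i) *If $\kappa\le1$, then $\hat p_{\mathrm H}$ is minimax and dominates $\hat p_{\mathrm U}$.*

(ii) *Suppose $\beta>2/p$. Put $z_0=(\beta-2/p)/(1+\beta)$ and $J=z_0-\log(1+z_0)$. The same conclusion holds if*

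$$(1-\beta)\log(1+\kappa)\le J,\tag{13}$$

*and it holds for every $\kappa$ if*

$$b<1\quad\text{and}\quad\frac{4b}{1-b}\log\frac p{1-b}\le pJ.\tag{14}$$

(iii) *There is an absolute constant $C$ such that $\hat p_{\mathrm H}$ is not minimax if $\rho=1-\beta-2/p>0$ and $\log\kappa\ge C/\rho$.*

Part (i) strictly contains the range of [12] for every $p$ and $\beta$. If $\beta>5/6$, then $z_0\ge1/12$ and $J>1/320$. So (i) and (13) together give minimaxity whenever

$$\log(1+\kappa)\le\frac1{320(1-\beta)}.$$

By (iii), this is sharp up to the absolute constant when $1-\beta\ge3/p$. In particular, the first variance ratio at which minimaxity fails has exact order $1/\beta$ as $\beta\downarrow0$.

Further, (14) holds for all $b\le b_p$, where $b_p>0$ and $b_p\to1$ as $p\to\infty$. Since (iii) applies whenever $b>1$, the threshold in $1-\beta$ for minimaxity at all ratios is asymptotic to $2/p$.

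PROOF OF THEOREM 3. By scaling we may take $v=1$, so that $\tau=\beta\kappa$. Let $n=p/2-1$ and $T=\|x\|^2/2$. Since $\pi_{\mathrm H}\propto\int_0^\infty\phi_s\,ds$, we may normalize so that

$$m(x)=\int_0^1\lambda^{n-1}e^{-\lambda T}d\lambda\ \propto\int_1^\infty\phi_s(x)\,ds.\tag{15}$$

This marginal is superharmonic, so Lemmas 1 and 2 apply.

*Part* (i). Let $c$ and $V$ be the mean and variance of $\lambda$ under the normalized integrand of (15). Then $\nabla u=-cx$ and $D^2u=-cI+Vxx'$. Put

$$\delta=1-c,\qquad \eta=e^{-T}/m,\qquad \zeta=\eta\delta/c,\qquad \xi=n\delta^2/c.$$

Integration by parts gives $Tc=n-\eta$ and $TV=c(1-\zeta)$, so $0<\zeta\le1$. Hence $D^2u$ has the eigenvalue $-c$ with multiplicity $2n+1$ and the eigenvalue $a=c(1-2\zeta)\le c<1$. Also

$$Su=-nc-\eta(2-c).$$

For $\kappa\le1$, condition (12) therefore follows from

$$\frac{(2n+1)c^2}{1+c}+\frac{a^2}{1-a}\le nc+\eta(2-c).$$

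Multiply by $\delta/c^2$ and use $1-a\ge\delta$. It is then enough to prove

$$(1-2\zeta)^2\le\frac{\xi-\delta}{1+c}+\frac{\zeta(2-c)}c.\tag{16}$$

We claim that $\Phi=6\zeta+\xi>2$ for all $T\ge0$. This holds at $T=0$, where $\zeta=1$. Differentiation in $T$ gives $c'=-V$ and $\eta'=-\delta\eta$, and hence

$$\zeta'/\zeta=-\delta+\frac V{c\delta},\qquad \xi'/\xi=\frac{(1+c)V}{c\delta}.$$

Since $T\le n/c$, we have $V/(c\delta)\ge\delta(1-\zeta)/\xi$. At a first point where $\Phi=2$ we would have $\xi=2(1-3\zeta)>0$ and

$$\frac{\Phi'}\delta\ge-6\zeta+\frac{2(1-\zeta)}\xi=\frac{1-7\zeta+18\zeta^2}{1-3\zeta}>0.$$

This is impossible, which proves the claim.

Now $c\le n/(n+1)$, so $\xi\ge\delta$. If $\zeta\ge1/2$, then (16) follows from $(1-2\zeta)^2\le\zeta$. If $\zeta<1/2$, the claim shows that the right side of (16) is at least

$$1-\frac{6\zeta}{1+c}+\frac{\zeta(2-c)}c\ge1-2\zeta\ge(1-2\zeta)^2.$$

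The first inequality here is equivalent to $(1-c)(2-c)\ge0$. Theorem 1(iv) now applies.

*Part* (ii). With $k=qt\in[0,\kappa]$, we apply Lemma 3 to $U_t=\log F_t$, where

$$F_t(x)\propto\int_1^\infty(1+k/s)^b\phi_{s+k}(x)\,ds\propto\int_0^{\lambda_0}\omega(\lambda)\lambda^{n-1}e^{-\lambda T}d\lambda.$$

Here $\omega(\lambda)=(1-k\lambda)^{-b}$ and $\lambda_0=1/(1+k)$. The constants of proportionality are those of (15), so $F_0=m$. The growth bound holds because $P_km\le F_t\le(1+k)^bP_km$.

Take expectations under the normalized last integrand, and set $N=n+1=p/2$ and

$$c=E\lambda,\qquad\psi_0=Tc,\qquad\psi_1=TE\lambda^2/c,\qquad L_0=\psi_0-n,\qquad L_1=\psi_1-N.$$

Differentiating the two integrals gives

$$\|\nabla U\|^2=2c\psi_0,\qquad\nabla^2U=2c(L_1-\psi_0),\qquad\partial_tU=qc(b+L_1).$$

Since $qb=(q-1)N$, the slack in (10) is $2c(q-1)(\psi_1-\psi_0)\ge0$. The slack in (11) is $2cq$ times

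$$N\beta-1+L_0-(1+\beta)L_1,\tag{17}$$

which is positive at $T=0$. It remains to show that (17) is always nonnegative.

Let $\ell=\lambda\omega'/\omega\ge0$, and let $B$ be $\lambda_0$ times the density of $\lambda$ at $\lambda_0$. Integration by parts gives $L_0=E\ell-B$ and

$$cL_1=E(\lambda\ell)-\lambda_0B\le\lambda_0L_0.$$

If $L_0<0$, then $L_1\le L_0$, and (17) is positive because $N\beta>1$. If $L_0\ge0$, it suffices to show that $\psi_1\le N(1+z_0)$.

Suppose then that $\psi_1=N(1+z)$ with $z>0$. Let $\nu$ be the law on $(0,\lambda_0)$ with density proportional to $\lambda^{N-1}e^{-\lambda T}$. Under $\nu$, the variable $G=T\lambda$ is a Gamma$(N)$ variable truncated from above. Hence $E_\nu e^{\theta G}\le(1-\theta)^{-N}$ for $0<\theta<1$. Also $\psi_1=E_\nu(\omega G)/E_\nu\omega$ and $\omega\ge1$. For conjugate exponents $1<r\le\infty$ and $r'$, the inequalities of Jensen and Hölder give

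$$e^{\theta\psi_1/r'}\le E_\nu(\omega e^{\theta G/r'})\le\|\omega\|_{L^r(\nu)}(1-\theta)^{-N/r'}.$$

Choosing $\theta=z/(1+z)$, we obtain

$$N\{z-\log(1+z)\}\le r'\log\|\omega\|_{L^r(\nu)}.\tag{18}$$

For $r=\infty$ the right side is at most $b\log(1+\kappa)$, so (13) forces $z\le z_0$.

If $b<1$, take instead $r=(1+b)/(2b)$. We have $\omega\le(1-\lambda/\lambda_0)^{-b}$, and $\lambda/\lambda_0$ is stochastically smaller under $\nu$ than a Beta$(N,1)$ variable. Hence $E_\nu\omega^r\le N/(1-rb)=p/(1-b)$. The right side of (18) is then at most $\{2b/(1-b)\}\log\{p/(1-b)\}$, so (14) also forces $z\le z_0$.

*Part* (iii). Put $\epsilon=q-1$ and $\Psi=1+\epsilon\Theta$. By (6), we need a point $\mu$ with $P_1\Psi(\mu)<1$.

For $a\in R^p$ let $\theta_a=a+\nabla u(a)$. Since $D^2u\ge-I$,

$$u(x)\ge u(a)+\tfrac12\|\nabla u(a)\|^2-\tfrac12\|x-\theta_a\|^2.$$

A Gaussian integration yields

$$\log M_\tau(x)\ge u(a)+\tfrac12\|\nabla u(a)\|^2-\frac{\beta p}2\log(1+\kappa)-\frac{\|x-\theta_a\|^2}{2(1+\kappa)}.\tag{19}$$

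Since $1+\kappa-\epsilon\tau=1+\tau$, we also have, for every $\theta$,

$$E\exp\frac{\epsilon\|w+\sqrt\tau Z-\theta\|^2}{2(1+\kappa)}=\Big(\frac{1+\kappa}{1+\tau}\Big)^{p/2}\exp\frac{\epsilon\|w-\theta\|^2}{2(1+\tau)}.$$

Let $K=(1+\kappa)^b\{(1+\kappa)/(1+\tau)\}^{p/2}$. Taking $a=w$ in (19) gives the global bound $\Psi\le K\le(1+\kappa)^p$. Taking $a=0$ gives

$$\log\Psi(w)\le\log K+\epsilon\Big\{u(w)-u(0)+\frac{\|w\|^2}{2(1+\tau)}\Big\}.\tag{20}$$

By part (i)'s formulas, $\nabla u(x)=-cx$ and $\|\nabla u\|^2=2Tc^2\le p$. So by continuity there is a point $a$ on the ray through $w$ with $\theta_a=2w$ and $2\|w\|\le\|a\|\le2\|w\|+\sqrt p$. Averaging (19) at this point and at $0$ gives

$$\log\Psi(w)\le\log K+\epsilon\Big\{u(w)-\frac{u(0)+u(a)}2+\frac{\|w\|^2}{2(1+\kappa)}\Big\}.\tag{21}$$

All $O(\cdot)$ constants in the rest of the proof are absolute. Let $\kappa\ge9$. Since $\log\{(1+\kappa)/(1+\tau)\}\le\log q\le\epsilon$,

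$$\log K\le\epsilon\{\tfrac12\beta p\log\kappa+O(p)\}.$$

For $\|x\|^2\ge p$, Markov's inequality puts $T^nm(x)$ between $\Gamma(n)/(n+1)$ and $\Gamma(n)$. As $m(0)=1/n$, Stirling's formula gives

$$u(x)-u(0)=-n\log(\|x\|^2/p)+O(p).$$

Consider the shell $\frac13\sqrt{p\kappa}\le\|w\|\le\sqrt{p\kappa}$. There both $u(w)-u(0)$ and $u(a)-u(0)$ equal $-n\log\kappa+O(p)$. If $\beta\ge1/12$, use (20), where $\|w\|^2/(1+\tau)\le12p$ and $n-\beta p/2=p\rho/2$. If $\beta<1/12$, use (21), where $n/2-\beta p/2\ge p/24$. In either case,

$$\log\Psi(w)\le\epsilon p\{O(1)-\rho\log\kappa/24\}.$$

Because $\epsilon p>2$, a large enough $C$ gives $\Psi\le e^{-2}$ on the shell.

Take $\|\mu\|=\frac23\sqrt{p\kappa}$. The probability that $\mu+Z$ lies outside the shell is at most $P(\|Z\|^2>p\kappa/9)\le2^{p/2}e^{-p\kappa/36}$. Therefore

$$P_1\Psi(\mu)\le e^{-2}+\{\sqrt2(1+\kappa)e^{-\kappa/36}\}^p.$$

Since $\log\kappa\ge C$, this is less than one when $C$ is large enough. □

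EXAMPLE 2. Proper Bayes minimax rules are known for $\beta=0$ [3, 14] and $\beta=1$ [5, 10] when $p\ge5$. Theorem 1 supplies them for all the other losses. Choose $k$ with $p/2<k<p-2$ and $v_0>v$, and consider the proper prior of Strawderman type

$$\mu|\lambda\sim N_p(0,(\lambda^{-1}-v)I),\qquad\lambda\sim\lambda^{k-p/2-1}\ \text{ on }(0,1/v_0).$$

Its marginal is $m\propto\int_0^{1/v_0}\lambda^{k-1}e^{-\lambda T}d\lambda$. Let $c\le1/v_0$ and $V$ be the mean and variance of $\lambda$ under this integrand. Integration by parts gives $Tc\le k$ and $TV\le c$. The eigenvalues of $D^2u$ therefore lie in $[-c,c]$, and

$$Su=-pc+2TV+Tc^2\le-(p-2-k)c.$$

For $\beta\ge2$ or $\beta<0$, Theorem 1(ii) gives minimaxity at once. For $0<\beta<2$ we have $\kappa v<v_x$, so when $v_0>v_x$ the second term of (12) is at most $pc\,v_x/(v_0-v_x)$. Theorem 1(iv) then gives minimaxity as soon as

$$v_0\ge v_x\{1+p/(p-2-k)\}.$$

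**4. Further extensions.** All of our conditions are translation invariant, so the shrinkage target can be placed anywhere. For $\beta\notin(0,1)$, Corollary 2 also covers mixtures $\sum c_i\pi_i$ of superharmonic priors with different targets. These give multiple shrinkage rules in the sense of [4, 5].

For $0<\beta<1$ such mixtures can fail. The function $h_R$ in the proof of Theorem 2 is the Newtonian potential of a positive measure on a sphere, so the counterexample there is a constant plus a mixture of recentered harmonic priors. The prior $(\sum c_i\pi_i)^\beta$ retains all the targets, and by Corollary 2 it gives a minimax rule at every variance ratio.

Two quantitative questions remain open for $0<\beta<1$. Theorem 3 locates the limits of minimaxity of $\hat p_{\mathrm H}$ only up to constants or asymptotically in $p$, and does not identify the exact set of variance ratios. Also, $a_\beta=\beta$ is the optimal exponent when all ratios are allowed, but the optimal exponent at one fixed ratio is not determined here.
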